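\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{vcl}{The Vanishing Conjugates Lemma}
\newtheorem*{restateA}{Theorem \ref{thm:end}}
\newtheorem*{restateB}{Theorem \ref{thm:boundary}}
\newtheorem*{restateC}{Theorem \ref{thm:product}}
\newtheorem*{restateD}{Corollary \ref{cor:counter}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\title{\bf Strong amenability of groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An action of a group on a compact space is {\em proximal} if any two points can be moved arbitrarily close together. A topological group is {\em strongly amenable} if each of its proximal actions has a fixed point. By a theorem of Frisch, Tamuz and Vahidi Ferdowsi, a finitely generated group is strongly amenable if and only if it has polynomial growth.

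We prove that this theorem does not extend to compactly generated locally compact groups: the stabilizer $B$ of an end in the automorphism group of a regular tree has exponential growth and is strongly amenable. It follows that the boundary of the tree is the only nontrivial minimal proximal flow of the full automorphism group, and we obtain the same conclusion for many of its subgroups. We also prove that $B\times B$ is not strongly amenable, so that strong amenability is not preserved by direct products. The fixed point theorems come from a single criterion, the Vanishing Conjugates Lemma.
\end{abstract}

\section{Introduction}

A {\em flow} of a topological group $G$ is a nonempty compact Hausdorff space $X$ with a jointly continuous action of $G$. It is {\em minimal} if every orbit is dense. Points $x,y\in X$ are {\em proximal} if the closure of $\{(gx,gy): g\in G\}$ meets the diagonal of $X\times X$, and the flow is {\em proximal} if all pairs of points are. The group $G$ is {\em strongly amenable} if every proximal flow of $G$ has a fixed point. Since every flow contains a minimal one, this amounts to saying that every minimal proximal flow is a single point.

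A flow is {\em strongly proximal} if the orbit closure of every probability measure on it contains a point mass. Such flows are proximal, and $G$ is amenable precisely when they all have fixed points. Thus strongly amenable groups are amenable.

\medskip

Strong amenability was introduced for topological groups by Glasner \cite{Glasner} in 1976. He proved that virtually nilpotent groups have the property, and he presented Furstenberg's example of a solvable group that does not. The problem of deciding which groups are strongly amenable was solved in the discrete case in 2019. Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV} proved that a countable group is strongly amenable if and only if it has no ICC quotient, where a nontrivial group is {\em ICC} if all its non-identity conjugacy classes are infinite. For finitely generated groups this is equivalent to being virtually nilpotent, and hence to having polynomial growth. Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} went on to show that every countable ICC group has a free minimal proximal flow. The absence of ICC quotients also characterizes the countable groups with the Choquet--Deny property \cite{FHTV}.

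Among Polish groups that are not locally compact the picture is quite different; see \cite{MNT}. For locally compact groups, however, the discrete theory suggests a definite answer to Glasner's problem. Growth is measured by Haar measure, finite conjugacy classes are replaced by relatively compact ones, and one expects a compactly generated strongly amenable group to have polynomial growth. To our knowledge it has been open whether this is so. We show that it is not.

\begin{thm}\label{thm:end}
Let $T$ be a regular tree of finite valence at least $3$, and let $B$ be the stabilizer in $\aut(T)$ of an end of $T$. Then $B$ is strongly amenable.
\end{thm}

\begin{cor}\label{cor:counter}
There is a compactly generated, totally disconnected, locally compact group that is strongly amenable, although it has exponential growth, has no non-identity element with relatively compact conjugacy class, and does not have the Choquet--Deny property.
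\end{cor}

Thus none of the three descriptions of strong amenability mentioned above carries over to locally compact groups.

We can also list all minimal proximal flows of some non-amenable groups. Write $\partial T$ for the space of ends of a locally finite tree $T$. Deleting an edge $e$ divides $T$ into two {\em half-trees}. We say that a closed subgroup $G\leq\aut(T)$ {\em splits at $e$} if the pointwise stabilizers in $G$ of these two half-trees generate an open subgroup of $G$. This holds if $G$ has the independence property of Tits \cite{Tits}, or any of the weaker properties $(P_k)$ of \cite{BEW}.

\begin{thm}\label{thm:boundary}
Let $T$ be a locally finite tree in which every vertex has valence at least $3$. Suppose that $G\leq\aut(T)$ is closed and noncompact, is transitive on $\partial T$, and splits at some edge. Then, up to isomorphism, the minimal proximal flows of $G$ are the one-point flow and $\partial T$. In particular, they are all strongly proximal.
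\end{thm}

The theorem applies to the full automorphism group of a regular tree, and to the groups $U(F)$ of Burger and Mozes \cite{BM} with $F$ doubly transitive.

It follows from \cite{FTV} that the countable strongly amenable groups form a class closed under subgroups and finite direct products. Both closure properties fail for locally compact groups. For closed subgroups this is a quick consequence of Theorem~\ref{thm:end}. For products it requires a separate construction.

\begin{thm}\label{thm:product}
If $B$ is as in Theorem~\ref{thm:end}, then $B\times B$ is not strongly amenable.
\end{thm}

Theorems~\ref{thm:end} and \ref{thm:boundary} rest on a criterion that makes no reference to trees. Let $G$ be a totally disconnected locally compact group. An element $r\in G$ satisfies the {\bf Vanishing Conjugates Condition}, or {\bf VCC}, if there is a continuous homomorphism $\varphi:G\to\R$ such that, for every open subgroup $U$ and every $c\in\R$, the set
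\[
\{g\in G : \varphi(g)\leq c \text{ and } grg^{-1}\notin U\}
\]
is relatively compact. In other words, $grg^{-1}\to1$ as $g$ leaves all compact sets with $\varphi(g)$ bounded above. In an infinite discrete group only the identity has this property.

\medskip

Section 2 proves that an element satisfying the VCC acts trivially on every minimal proximal flow. We deduce Theorem~\ref{thm:end} in Section 3 and Theorem~\ref{thm:boundary} in Section 4. Section 5 contains the proof of Corollary~\ref{cor:counter} and an example of a closed subgroup of $B$ that is not strongly amenable. Theorem~\ref{thm:product} is proved in Section 6. We do not attempt to classify the strongly amenable locally compact groups.

\section{A lemma on vanishing conjugates}

Groups act on the left. The elements acting trivially on a given flow form a closed normal subgroup. We use two standard facts about proximal flows, and include their proofs.

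\begin{lemma}\label{lem:standard}
Let $X$ be a proximal flow of $G$.
\begin{enumerate}
\item[(a)] If $H\leq G$ and $G=CH$ for some compact set $C$, then $X$ is a proximal flow of $H$.
\item[(b)] If $G$ is generated by one element $t$, then $t$ has a fixed point in $X$ and no other periodic point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $(g_ix,g_iy)\to(z,z)$ along a net. Write $g_i=c_ih_i$ with $c_i\in C$ and $h_i\in H$, and pass to a subnet with $c_i\to c$. Then $(h_ix,h_iy)\to(c^{-1}z,c^{-1}z)$.

(b) Take any $x\in X$ and a net with $(t^{n_i}x,t^{n_i}tx)\to(z,z)$. The second coordinate also converges to $tz$, so $tz=z$. A pair of periodic points has a finite orbit in $X\times X$, so it is proximal only if the two points coincide.
\end{proof}

In the next proof we start from a point $x$ and alter it by conjugates of $r$ at a widely spaced set of sites in the group, until it looks different from $x$ at each site. The goal is the relation that Gao, Jackson and Seward \cite{GJS} call orthogonality in the case of colorings. The VCC lets us order the sites so that each alteration preserves what was achieved before it.

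\begin{vcl}
Let $G$ be a totally disconnected locally compact group, and suppose that $r\in G$ satisfies the VCC. If $r$ acts nontrivially on a minimal flow $X$ of $G$, then for every $x\in X$ there is a point $y\in X$ that is not proximal to $x$. Consequently, $r$ acts trivially on every minimal proximal flow of $G$.
\end{vcl}

\begin{proof}
Let $\varphi$ be as in the VCC, and fix $x\in X$. Since $r$ moves some point, there is a continuous function $f:X\to\R$ for which the open set
\[
O=\{z\in X: |f(rz)-f(z)|>4\}
\]
is nonempty. By minimality and compactness there is a finite set $E\subseteq G$ with $X=\bigcup_{e\in E}eO$. The open subgroups of $G$ form a base of neighborhoods of the identity. As $X$ is compact, one of them, say $U$, satisfies
\begin{equation}\label{eq:U}
|f(uz)-f(z)|<1\quad\text{for all } u\in U \text{ and } z\in X.
\end{equation}
Put $c=2\max_{e\in E}|\varphi(e)|$. The VCC provides a compact set $C_0$ such that
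\begin{equation}\label{eq:C0}
grg^{-1}\in U\quad\text{whenever } \varphi(g)\leq c \text{ and } g\notin C_0.
\end{equation}
Let $C$ be a compact symmetric set containing $EC_0E^{-1}$ and the identity. Choose $S\subseteq G$ maximal subject to $s^{-1}s'\notin C$ for all distinct $s,s'\in S$. Maximality gives $G=SC$.

For $s\in S$, consider the closed set
\[
Y_s=\Big\{y\in X: \max_{e\in E}\big|f\big((se)^{-1}y\big)-f\big((se)^{-1}x\big)\big|\geq1\Big\}.
\]
We claim that any finitely many of these sets have a common point. Let $s_1,\dots,s_n$ be distinct elements of $S$, numbered so that $\varphi(s_1)\geq\dots\geq\varphi(s_n)$. We define points $y_0,\dots,y_n$, beginning with $y_0=x$.

Given $y_{i-1}$, choose $e_i\in E$ such that $g_i=s_ie_i$ satisfies $g_i^{-1}y_{i-1}\in O$, and put $r_i=g_irg_i^{-1}$. The numbers $f(g_i^{-1}y_{i-1})$ and $f(g_i^{-1}r_iy_{i-1})=f(rg_i^{-1}y_{i-1})$ differ by more than $4$. We may therefore choose $y_i\in\{y_{i-1},r_iy_{i-1}\}$ with
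\begin{equation}\label{eq:gap}
|f(g_i^{-1}y_i)-f(g_i^{-1}x)|>2.
\end{equation}

Now let $i<j$, and put $g=g_i^{-1}g_j=e_i^{-1}s_i^{-1}s_je_j$. The numbering ensures that $\varphi(g)\leq c$. Also $g\notin C_0$, for otherwise $s_i^{-1}s_j\in C$. Hence (\ref{eq:C0}) gives
\[
g_i^{-1}r_jg_i=grg^{-1}\in U.
\]
The point $y_n$ is obtained from $y_i$ by applying some of the elements $r_j$ with $j>i$. Since $U$ is a subgroup, $g_i^{-1}y_n=ug_i^{-1}y_i$ for some $u\in U$. By (\ref{eq:U}) and (\ref{eq:gap}) we have $y_n\in Y_{s_i}$. This holds for every $i$, which proves the claim.

By compactness there is a point $y$ lying in $Y_s$ for all $s\in S$. Define
\[
\Delta(z,z')=\max_{a\in E^{-1}C}|f(az)-f(az')|.
\]
Because $E^{-1}C$ is compact, $\Delta$ is continuous on $X\times X$, and it vanishes on the diagonal. Any $g\in G$ can be written as $g=sk$ with $s\in S$ and $k\in C$, and then $(se)^{-1}=e^{-1}kg^{-1}$. Since $y\in Y_s$, we obtain $\Delta(g^{-1}x,g^{-1}y)\geq1$. Thus $x$ and $y$ are not proximal.
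\end{proof}

\section{Strong amenability of the stabilizer of an end}

Let $T$ be a locally finite tree with an end $\omega$. We give $\aut(T)$ the topology of pointwise convergence on the vertex set $VT$. It is totally disconnected and locally compact, and $\{g:\dist(v,gv)\leq n\}$ is compact for every $v\in VT$ and every $n$.

The {\em parent} of a vertex is its neighbor in the direction of $\omega$. Children, ancestors and descendants are defined accordingly, and we count a vertex among its own ancestors and descendants. The {\em cone} $T_v$ is the set of descendants of $v$. Fix a {\em height} function $h:VT\to\Z$ that increases by $1$ from each vertex to its parent.

Let $G$ be a closed subgroup of $\aut(T)$ fixing $\omega$. For $g\in G$ the number
\[
\varphi(g)=h(gv)-h(v)
\]
does not depend on $v$, and $\varphi:G\to\Z$ is a continuous homomorphism. The {\em cone subgroup} at $v$ is
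\[
R_v=\{g\in G: gw=w \text{ for all } w\notin T_v\}.
\]
We have $R_v\leq\ker\varphi$ and $gR_vg^{-1}=R_{gv}$ for all $g\in G$.

\begin{lemma}\label{lem:cone}
Every element of a cone subgroup of $G$ satisfies the VCC. Hence all cone subgroups act trivially on every minimal proximal flow of $G$.
\end{lemma}

\begin{proof}
Let $r\in R_v$, let $U$ be an open subgroup of $G$, and let $c\in\R$. For some $\rho$, the group $U$ contains the pointwise stabilizer of the ball of radius $\rho$ about $v$. Suppose that $\varphi(g)\leq c$ and $grg^{-1}\notin U$. Since $grg^{-1}\in R_{gv}$, some vertex $w$ of this ball lies in $T_{gv}$. Then
\[
\dist(gv,w)=h(gv)-h(w)\leq\varphi(g)+\rho\leq c+\rho,
\]
and so $\dist(v,gv)\leq c+2\rho$. This confines $g$ to a compact set. The second assertion follows from the Vanishing Conjugates Lemma.
\end{proof}

\begin{restateA}
Let $T$ be a regular tree of finite valence at least $3$, and let $B$ be the stabilizer in $\aut(T)$ of an end of $T$. Then $B$ is strongly amenable.
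\end{restateA}

\begin{proof}
Let $\omega$ be the end, and let $X$ be a minimal proximal flow of $B$. Suppose that $g\in\ker\varphi$, and let $v_0,v_1,\dots$ be a ray to $\omega$. The image of this ray under $g$ eventually merges with it, and $g$ preserves heights. Hence $g$ fixes $v_n$ for all large $n$. For such $n$, let $g_n$ agree with $g$ on $T_{v_n}$ and fix every other vertex. Then $g_n\in R_{v_n}$. The cones $T_{v_n}$ increase and exhaust $T$, so $g_n\to g$. By Lemma~\ref{lem:cone}, $g$ acts trivially on $X$.

Thus $B$ acts on $X$ through the cyclic group $\varphi(B)$. By Lemma~\ref{lem:standard}(b) there is a fixed point, and $X$ consists of this point alone.
\end{proof}

\section{Further applications to groups acting on trees}

In a general group fixing an end, the cone subgroups need not generate a dense subgroup of $\ker\varphi$. To deal with the remaining quotient we use a result of Kitchens \cite{Kitchens}: if $F$ is a finite group, then the periodic points are dense in every closed shift-invariant subgroup of $F^{\Z}$.

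An automorphism of a tree is {\em hyperbolic} if it acts as a nontrivial translation on a two-way infinite path, called its {\em axis}.

\begin{prop}\label{prop:general}
Let $T$ be a locally finite tree without vertices of valence $1$, and let $G\leq\aut(T)$ be closed and fix an end $\omega$. Suppose that a vertex $v$ lies on the axis of a hyperbolic element $t\in G$, and that $R_v$ has finitely many orbits on the ends of $T_v$. Then $G$ is strongly amenable.
\end{prop}

\begin{proof}
The axis of $t$ has $\omega$ as an end, so we may assume $\varphi(t)>0$. Put $N=\ker\varphi$, and let $M\leq N$ be the closure of the subgroup generated by all cone subgroups. It is normal in $G$.

We first show that $K=N/M$ is compact. Let $q$ be the number of orbits of $R_v$ on the ends of $T_v$. The cones $T_{t^nv}$ increase and exhaust $T$, and $R_{t^nv}$ has $q$ orbits on the ends of $T_{t^nv}$. Hence $M$ has at most $q$ orbits on $\partial T\setminus\{\omega\}$. Every cone has an end, so $M$ also has at most $q$ orbits on the vertices of height $h(v)$. Thus the orbit $Nv$ is a union of finitely many $M$-orbits. As the stabilizer $N_v$ is compact, so is $K$. Therefore $K$ is profinite.

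Let $X$ be a minimal proximal flow of $G$. By Lemma~\ref{lem:cone}, $M$ acts trivially on $X$. The subgroup $H=N\langle t\rangle$ is normal and of finite index in $G$, and so $G=CM\langle t\rangle$ for some compact set $C$. By Lemma~\ref{lem:standard}, $X$ is a proximal flow of $\langle t\rangle$, and $t$ has a unique fixed point $x$.

Let $U$ be an open normal subgroup of $K$, and put $U_0=\bigcap_{n\in\Z}t^nUt^{-n}$. The orbit space $U_0\backslash X$ is a proximal flow of $\langle t\rangle$, so its only periodic point is $U_0x$. Suppose that $k\in K$ and that $kU_0$ is periodic under conjugation by $t$. Then $U_0kx$ is a periodic point, and hence $kx\in U_0x$. Now $kU_0\mapsto(t^nkt^{-n}U)_{n\in\Z}$ identifies $K/U_0$ with a closed shift-invariant subgroup of $(K/U)^{\Z}$. By the result of Kitchens, the elements $k$ just considered are dense in $K$. Since $U_0x$ is closed, $Kx\subseteq U_0x\subseteq Ux$.

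This holds for every $U$, so $K$ fixes $x$. Hence $H$ fixes $x$. Since $H$ is normal, it also fixes $gx$ for each $g\in G$, and the uniqueness of $x$ gives $gx=x$.
\end{proof}

The passage from a cocompact subgroup to the whole group in the next proof is the usual one in the theory of boundaries; compare \cite{Glasner}.

\begin{restateB}
Let $T$ be a locally finite tree in which every vertex has valence at least $3$. Suppose that $G\leq\aut(T)$ is closed and noncompact, is transitive on $\partial T$, and splits at some edge. Then, up to isomorphism, the minimal proximal flows of $G$ are the one-point flow and $\partial T$. In particular, they are all strongly proximal.
\end{restateB}

\begin{proof}
By \cite[Lemma 3.1.1]{BM}, a closed noncompact group that is transitive on $\partial T$ is doubly transitive on $\partial T$, and each of its vertex stabilizers is transitive on $\partial T$. A group of automorphisms of a tree that preserves no vertex, edge or end contains a hyperbolic element \cite{Tits}. By double transitivity, any two distinct ends are therefore the attracting and repelling ends of some hyperbolic element of $G$. Given a probability measure on $\partial T$, the powers of a hyperbolic element whose repelling end is not an atom move it to a point mass in the limit. So $\partial T$ is minimal and strongly proximal.

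Let $G$ split at the edge $\{v,w\}$, and choose an end $\omega$ in the half-tree containing $w$. The other half-tree is the cone $T_v$, and $v$ lies on the axis of a hyperbolic element of the stabilizer $G_\omega$. Let $R'$ be the pointwise stabilizer of $T_v$ in $G$. The pointwise stabilizer of the half-tree containing $w$ is the cone subgroup $R_v$ of $G_\omega$, and it commutes with $R'$. By hypothesis $R_vR'$ is open, so it has finite index in the compact group $G_v\cap G_w$. The latter group is transitive on the ends of $T_v$, because an element of $G_w$ that takes one such end to another must fix $v$. As $R'$ fixes all these ends, $R_v$ has finitely many orbits on them. By Proposition~\ref{prop:general}, $G_\omega$ is strongly amenable.

Let $X$ be a minimal proximal flow of $G$. Since $G=G_vG_\omega$, Lemma~\ref{lem:standard}(a) shows that $X$ is a proximal flow of $G_\omega$. Hence $G_\omega$ fixes a point $x$. The map $g\omega\mapsto gx$ from $\partial T$ to $X$ is well defined and equivariant. It is continuous, because $\partial T$ is a quotient of the compact group $G_v$, and it is onto by minimality. Its fibers are the classes of a $G$-invariant equivalence relation on $\partial T$. By double transitivity, the map is either constant or a homeomorphism.
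\end{proof}

\section{Comparison with discrete groups}

Let $\mu$ be a probability measure on a locally compact group $G$. A bounded continuous function $F$ on $G$ is {\em $\mu$-harmonic} if $F(g)=\int F(gk)\,d\mu(k)$ for all $g\in G$. The group has the {\em Choquet--Deny property} if all such functions are constant whenever the support of $\mu$ generates a dense subsemigroup of $G$. It is well known that $B$ does not have this property; its random walks are studied in \cite{CKW}. We include the short verification.

\begin{restateD}
There is a compactly generated, totally disconnected, locally compact group that is strongly amenable, although it has exponential growth, has no non-identity element with relatively compact conjugacy class, and does not have the Choquet--Deny property.
\end{restateD}

\begin{proof}
Let $B$ be as in Theorem~\ref{thm:end}, fix $o\in VT$, and put $C=\{g\in B:\dist(o,go)\leq1\}$. Since $B$ is transitive on $VT$, we have $C^n=\{g\in B:\dist(o,go)\leq n\}$. Thus the compact set $C$ generates $B$. The set $C^n$ consists of one left coset of $B_o$ for each vertex within distance $n$ of $o$, so its left Haar measure grows exponentially.

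If the conjugacy class of $g$ is relatively compact, then $\dist(v,gv)$ is bounded as $v$ ranges over $VT$. Such an automorphism fixes every end of $T$ and is therefore the identity.

Finally, let $\mu$ be the normalized restriction of left Haar measure to $\{g\in B:\dist(o,go)=1\}$. This set generates $B$ as a semigroup, and if $k$ has law $\mu$ then $ko$ is a uniformly distributed neighbor of $o$. The simple random walk on $T$ has a nonconstant bounded harmonic function $u$. The function $F(g)=u(go)$ is then nonconstant and $\mu$-harmonic.
\end{proof}

\begin{prop}\label{prop:subgroup}
If $T$ has valence $3$, then $B$ has a closed subgroup that is not strongly amenable.
\end{prop}

\begin{proof}
Let $\Gamma$ be the restricted wreath product of a group of order $2$ by a countably infinite elementary abelian $2$-group. It is ICC, so by \cite{FTV} it is not strongly amenable. Being a countable locally finite $2$-group, $\Gamma$ is the union of a chain $1=\Gamma_0<\Gamma_1<\cdots$ in which all successive indices are $2$. Take the cosets $\gamma\Gamma_n$ as vertices, join $\gamma\Gamma_n$ to $\gamma\Gamma_{n+1}$, and attach a copy of one fixed rooted binary tree at each vertex $\gamma\Gamma_0$. The result is the $3$-valent tree. Left multiplication gives an action of $\Gamma$ on it that fixes the end of the ray $\Gamma_0,\Gamma_1,\dots$. The stabilizer of the vertex $\Gamma_0$ is trivial. Hence $\Gamma$ embeds in $B$ as a discrete, and therefore closed, subgroup.
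\end{proof}

\section{A product that is not strongly amenable}

Let $T$ have valence $d+1\geq3$. The group $B\times B$ acts transitively on $V=VT\times VT$, and hence acts on the compact space $\{0,1\}^V$. We construct a proximal subflow with no fixed point. The idea of using a random finite pattern to force any two configurations to agree somewhere is taken from \cite{FTV}. It succeeds here because a product of two trees of depth $k$ has about $d^{2k}$ points but only $\exp(O(d^k))$ automorphisms preserving the two factors.

The {\em block} with root $v$ and {\em thickness} $a$ is the set of descendants of $v$ at distance less than $a$ from $v$. The {\em depth} of one of its vertices is the distance to the root. A {\em box} of {\em shape} $(a,b)$ is a product of a block of thickness $a$ and a block of thickness $b$. An {\em isomorphism} of boxes is a product of two isomorphisms of rooted trees. A {\em pattern} is a function from a box to $\{0,1\}$.

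For an integer $m\geq2$, an {\em $m$-family} is an isomorphism-closed set $\W$ of patterns whose shapes lie in $\{m,m+1\}^2$ and in which all four shapes occur. A function from a box, or from $V$, to $\{0,1\}$ is {\em $\W$-tiled} if its domain can be partitioned into boxes on each of which the function belongs to $\W$.

Cutting a block at prescribed depths divides it into {\em layers}, each of which is a disjoint union of blocks. Every integer that is at least $m^2$ is a sum of terms equal to $m$ or $m+1$. It follows that every box with both thicknesses at least $m^2$ carries a $\W$-tiled pattern. Moreover, we may prescribe any member of $\W$ on a sub-box of shape $(m,m)$, provided that in each factor the box has at least $m^2$ levels above the sub-box and at least $m^2$ levels below it.

\begin{lemma}\label{lem:step}
For every $m$-family $\W$ there are an integer $m'>m$ and an $m'$-family $\W'$ such that
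\begin{enumerate}
\item[(a)] every member of $\W'$ is $\W$-tiled;
\item[(b)] any two $\W'$-tiled functions on $V$ agree on some box of shape $(m,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=13m^2$. Let $k$ be large in terms of $d$, $m$ and $\W$, and put $m'=5k$. Take four disjoint boxes, called {\em masters}, one of each shape in $\{m',m'+1\}^2$. Cut both factors of each master into layers of thickness $L$ or $L+1$. This partitions the masters into smaller boxes, which we call {\em cells}. On each cell, independently, place a uniformly random $\W$-tiled pattern. The number of choices for a cell is at most a constant $Q$ that does not depend on $k$. Let $\W'$ consist of all patterns isomorphic to one of the four resulting master patterns. Then (a) holds.

Fix a box $K=K_1\times K_2$ of shape $(k,k)$. By an {\em embedding} we mean an isomorphism $\alpha=(\alpha_1,\alpha_2)$ of $K$ onto a box contained in a master. It pulls the master pattern back to a pattern on $K$. We claim that, with positive probability,
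\begin{equation}\label{eq:agree}
\text{any two such pullbacks agree on a sub-box of $K$ of shape $(m,m)$.}
\end{equation}

Fix two embeddings $\alpha$ and $\beta$. If they map into the same master and $\alpha_i=\beta_i$ on the top $m$ levels of $K_i$ for both $i$, then the pullbacks agree on the product of these levels. Assume that this is not the case.

We first choose vertices $u_1\in K_1$ and $u_2\in K_2$ of depth at most $m$. If $\alpha$ and $\beta$ map into different masters, take the two roots. Otherwise, pick $i$ such that $\alpha_i\neq\beta_i$ on the top $m$ levels of $K_i$, and take the root in the other factor. We choose $u_i$ so that $\alpha_i(u_i)$ and $\beta_i(u_i)$ are {\em incomparable}, meaning that neither is a descendant of the other. Let $o$ be the root of $K_i$.
\begin{itemize}
\item If $\alpha_i(o)$ and $\beta_i(o)$ are incomparable, take $u_i=o$.
\item If $\alpha_i(o)=\beta_i(o)$, take a vertex in the top $m$ levels at which the two maps differ. Its two images are distinct and have equal height.
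\item In the remaining case we may assume by symmetry that $\beta_i(o)$ is a proper descendant of $\alpha_i(o)$. As $d\geq2$, there is a child $u_i$ of $o$ such that $\alpha_i(u_i)$ is not an ancestor of $\beta_i(o)$, and this child has the required property.
\end{itemize}

Next, for each $i\in\{1,2\}$, we choose an integer $t_i$ with $k-m-L<t_i\leq k-m$. We require each of $\alpha_i$ and $\beta_i$ to map the levels $t_i,\dots,t_i+m-1$ of $K_i$ into a single layer, with at least $m^2$ levels of that layer above them and at least $m^2$ below them. There are $L$ candidates for $t_i$. A layer boundary excludes fewer than $3m^2$ of them. Since consecutive boundaries are at least $L$ apart, at most two boundaries are relevant for each of the two maps. Fewer than $12m^2<L$ candidates are excluded in all, so $t_i$ exists.

For every descendant $z$ of $u_i$ of depth $t_i-L-1$, choose one descendant of $z$ of depth $t_i$, and take the block of thickness $m$ rooted there. This gives at least $d^{k-2m-2L}$ blocks in $K_i$. Let $\mathcal D$ be the set of products of one chosen block from $K_1$ and one from $K_2$, so that
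\[
|\mathcal D|\geq d^{2k-4m-4L}.
\]
For $D\in\mathcal D$, each of $\alpha(D)$ and $\beta(D)$ lies in a single cell. Cells have thickness at most $L+1$. Hence, in the $i$th factor, the root of the cell containing $\alpha(D)$ is a descendant of $\alpha_i(z)$, where $z$ is the vertex used in choosing the $i$th factor of $D$. The same applies to $\beta$. It follows that different members of $\mathcal D$ are mapped into different cells by $\alpha$, and also by $\beta$. By the choice of $u_1$ and $u_2$, no cell is used by both maps. So the $2|\mathcal D|$ cells involved are all distinct.

Fix a member of $\W$ with domain $D$. By the choice of $t_1$ and $t_2$, its image under either embedding extends to a $\W$-tiled pattern on the cell concerned. Thus the two pullbacks agree on $D$ with probability at least $Q^{-2}$. These events are independent for $D\in\mathcal D$, so the probability that none of them occurs is at most
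\[
\exp\big(-Q^{-2}d^{2k-4m-4L}\big).
\]
An embedding is determined by a master and, in each factor, a root and an isomorphism of rooted trees. The number of pairs $(\alpha,\beta)$ is therefore at most
\[
16\big(d^{5k+1}(d!)^{d^k}\big)^4=\exp\big(O(d^k)\big).
\]
For large $k$ the product of these two bounds is less than $1$. This proves the claim, and we fix master patterns satisfying (\ref{eq:agree}).

To prove (b), let $x$ and $y$ be $\W'$-tiled functions on $V$, and fix a partition into boxes for each. Choose a two-way infinite path $\ell$ in $T$ having $\omega$ as an end, and identify $\ell\times\ell$ with $\Z^2$. If a block meets $\ell$, then $\ell$ passes through all its levels. So each of the two partitions induces a partition of $\Z^2$ into rectangles with sides $m'$ or $m'+1$. Call a point {\em low} for a partition if, in some factor, it lies in the bottom $k-1$ levels of its box. The low points for either partition have upper density at most $2k/m'=2/5$ in $\Z^2$. Hence some point $(v,w)$ is low for neither. The box of shape $(k,k)$ with roots $v$ and $w$ is then contained in a single box of each partition. On it, $x$ and $y$ are both pullbacks of master patterns, and (b) follows from (\ref{eq:agree}).
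\end{proof}

\begin{restateC}
If $B$ is as in Theorem~\ref{thm:end}, then $B\times B$ is not strongly amenable.
\end{restateC}

\begin{proof}
Let $m_0=2$, and let $\W_0$ be the $2$-family of patterns that take the value $1$ at the pair of roots and $0$ elsewhere. Applying Lemma~\ref{lem:step} repeatedly, we obtain integers $m_0<m_1<\cdots$ and $m_n$-families $\W_n$. Let $X_n\subseteq\{0,1\}^V$ be the set of $\W_n$-tiled functions.

Each $X_n$ is invariant under $B\times B$. It is nonempty, as one sees by cutting both copies of $T$ at the heights divisible by $m_n$. It is closed, because the partitions of $V$ into boxes of the four permitted shapes form a compact space. By Lemma~\ref{lem:step}(a), $X_{n+1}\subseteq X_n$. Hence $X=\bigcap_nX_n$ is a flow of $B\times B$.

A fixed point of $X$ would be a constant function, since $B\times B$ is transitive on $V$. No member of $X_0$ is constant, so $X$ has no fixed point.

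Let $x,y\in X$ and fix $o\in VT$. By Lemma~\ref{lem:step}(b), for every $n$ the functions $x$ and $y$ agree on a box of shape $(m_n,m_n)$. This box contains a product of two balls of radius $\rho_n=\lfloor(m_n-1)/2\rfloor$. Choose $g_n\in B\times B$ taking the pair of centers to $(o,o)$. Then $g_nx$ and $g_ny$ agree at every point of $V$ whose coordinates are both within distance $\rho_n$ of $o$. Since $\rho_n\to\infty$, every cluster point of the sequence $(g_nx,g_ny)$ lies on the diagonal. Thus $X$ is a proximal flow with no fixed point.
\end{proof}

\end{document}
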